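\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\T}{{\mathrm T}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\ii}{{\bar\imath\bar\imath}}
\newcommand{\jj}{{\bar\jmath\bar\jmath}}
\newcommand{\dW}{d^{\mathrm W}_\alpha}
\newcommand{\deW}{d^{e\mathrm W}_\alpha}
\newcommand{\dLW}{d^{\mathrm{LW}}}
\DeclareMathOperator{\diag}{diag}

\title{The Long Walk Distance via Walks Avoiding a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chebotarev proved that the walk distances of a connected weighted graph, suitably scaled, converge at the critical value of their parameter, gave a closed formula for the limit, and identified it with the resistance distance in a reweighted graph. We give a short proof of this theorem. It uses one identity: the slack in the triangle inequality for vertices $i,j,k$ equals $-\ln(1-q)$, where $q$ is the fraction, by weight, of the $i\to k$ walks that avoid~$j$. The theorem follows from the leading terms of the numerator and the denominator of~$q$. The graph-geodetic property, the shortest path limit, the two limits of the $e$-walk distances, and the connection with the logarithmic forest distances are also proved, each in a few lines.
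\end{abstract}

\section{Introduction}

The shortest path distance takes account of one route between two vertices, whereas the resistance distance~\cite{KR} takes account of all of them. Several parametric families of graph metrics join these two extremes, among them the logarithmic forest distances~\cite{Forest} and the free energy distance~\cite{BoP,KSS}. The \emph{walk distances}~\cite{Bottle,Walk} form a wider class than the former. They are built from the logarithms of the entries of $\sum_m(tA)^m$, where $A$ is the weighted adjacency matrix, $\rho$ is its spectral radius, and $0<t<\rho^{-1}$.

The main result of~\cite{Walk} concerns the limit $t\to\rho^{-1}$. After scaling, this limit exists and is given by a closed formula \cite[Theorem~4]{Walk}. It is called the \emph{long walk distance}, and it equals the resistance distance in the graph reweighted by the Perron vector \cite[Theorem~8]{Walk}. In~\cite{Walk}, the formula is obtained by a Taylor expansion of the weights of hitting walks. The resistance interpretation is then deduced from the formula, three more lemmas, a reduction of forest distances to walk distances, and a limit theorem of~\cite{Forest} based on the matrix forest theorem. The later paper~\cite{CBB} takes this interpretation as its starting point. For the free energy distance, the analogous limit is expressed through first-passage costs~\cite{BoP}, and a separate commute time argument leads to the resistance~\cite{KSS}.

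All these limits are found by computing a first-order correction to a ratio that tends to~$1$. We avoid this computation by writing the correction \emph{exactly}, as the weight of the walks avoiding a vertex divided by the weight of all walks. The numerator converges to an electrical potential, and the denominator has a simple pole. The resistance thus appears first, and the closed formula follows by averaging. No forests, generalized inverses, or subleading terms of the resolvent are needed.

The identity we start from is not new. It is the first-passage decomposition of a Green function, which also underlies the Green metric of~\cite{BB}. Chebotarev derived it in the proof of \cite[Proposition~2]{Ineq} and used the \emph{sign} of its remainder term to obtain the inequality behind the graph-geodetic property (see also~\cite{Bottle}). The contribution of this paper is the observation that the \emph{size} of the same term gives the long walk theorem at once. The reweighted graph is taken from~\cite{Walk}, and the averaging step follows a standard proof of the commute time identity \cite[Lemma~2.26]{Nach}.

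Section~\ref{s_not} fixes the notation, and Section~\ref{s_walk} contains the identity. The short walk limit is treated in Section~\ref{s_short}. The main theorem is proved in Section~\ref{s_long}, using only Sections~\ref{s_not} and~\ref{s_walk}. Sections~\ref{s_e} and~\ref{s_forest} deal with the $e$-walk and logarithmic forest distances. We rely on no result of the papers cited above; apart from elementary linear algebra, only the Perron--Frobenius theorem is used.

\section{Notation}\label{s_not}

A \emph{graph} is a finite connected multigraph with positive edge weights, possibly with loops. We fix a graph $G$ with vertex set $V$, $|V|=n>1$. Its weighted adjacency matrix is $A=(a_{ik})$, where $a_{ik}$ is the total weight of the edges joining $i$ and~$k$. Its Laplacian matrix is $L=\diag(A\bm1)-A$. The weight of a walk is the product of the weights of the edges it traverses, so a walk of length $0$ has weight~$1$. The weight of a set of walks is the sum of their weights. A metric $d$ on $V$ is \emph{graph-geodetic} if $d(i,j)+d(j,k)=d(i,k)$ holds exactly when $j$ lies on every $i\to k$ path.

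Matrices and vectors are indexed by vertices. We write $M_\jj$ for $M$ without row and column $j$, $x_\bj$ for $x$ without entry $j$, and $(M_\jj)^{-1}_i$ for the row of $(M_\jj)^{-1}$ indexed by~$i$.

Since $x^\T Lx=\frac12\sum_{i,k}a_{ik}(x_i-x_k)^2$ and the graph is connected, $L_\jj$ is positive definite. Regard the weights as conductances, ground the vertex $j$, and inject a unit current at $k\ne j$. By Kirchhoff's equations, the potential at $i\ne j$ is the $ik$-entry of $(L_\jj)^{-1}$. In particular, the \emph{resistance distance} between $i$ and $j$ is the $ii$-entry of $(L_\jj)^{-1}$.

By the Perron--Frobenius theorem \cite[Theorem~8.4.4]{HJ}, the spectral radius $\rho$ of the irreducible nonnegative matrix $A$ is a simple eigenvalue with a positive eigenvector. Let $u$ be this eigenvector, normalized by $u^\T u=n$, and put
\[
U=\diag u,\qquad \cL=\rho I-A.
\]
Then $\cL$ is positive semidefinite and $u$ spans its kernel.

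Let $G'$ be the graph with weighted adjacency matrix $UAU$. Since $UAU\bm1=\rho U^2\bm1$, the Laplacian matrix of $G'$ is $L'=U\cL U$. Denote by $g^j_{ik}$ the $ik$-entry of $(L'_\jj)^{-1}$, and set $g^j_{ik}=0$ if $j\in\{i,k\}$. Thus $g^j_{ii}$ is the resistance distance between $i$ and $j$ in $G'$. Moreover, $\cL_\jj$ is invertible and
\begin{equation}\label{e_g}
\bigl((\cL_\jj)^{-1}\bigr)_{ik}=u_iu_k\,g^j_{ik},\qquad i,k\ne j.
\end{equation}

\section{The walk distances}\label{s_walk}

Consider any graph in which the weight $r_{ik}$ of the set of all $i\to k$ walks is finite for all $i$ and~$k$. Then $r_{ik}=r_{ki}>0$, and we put
\begin{equation}\label{e_d}
d(i,k)=-\ln\frac{r_{ik}}{\sqrt{r_{ii}\,r_{kk}}}.
\end{equation}
Let $r^j_{ik}$ be the weight of the set of $i\to k$ walks that do not visit~$j$. It is $0$ if $j\in\{i,k\}$.

\begin{lemma}\label{l_key}
For all vertices $i,j,k$,
\begin{equation}\label{e_key}
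d(i,j)+d(j,k)-d(i,k)=-\ln\Bigl(1-\frac{r^j_{ik}}{r_{ik}}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the weight of the set of $i\to j$ walks that visit $j$ only once. Cutting a walk at its first visit to $j$ gives $r_{ik}-r^j_{ik}=f\,r_{jk}$ and $r_{ij}=f\,r_{jj}$. Hence
\[
1-\frac{r^j_{ik}}{r_{ik}}=\frac{r_{ij}\,r_{jk}}{r_{ik}\,r_{jj}},
\]
which by \eqref{e_d} is the assertion.
\end{proof}

\begin{corol}[of Lemma~\ref{l_key}]\label{c_geo}
The function \eqref{e_d} is a graph-geodetic metric.
\end{corol}

\begin{proof}
It is symmetric, and $d(i,i)=0$. The right-hand side of \eqref{e_key} is nonnegative. It vanishes exactly when every $i\to k$ walk, or equivalently every $i\to k$ path, visits~$j$. For $k=i\ne j$, the walk of length $0$ avoids $j$, so $2d(i,j)>0$.
\end{proof}

Now multiply all edge weights of $G$ by $t$, where $0<t<\rho^{-1}$. The walk weights $r_{ik}(t)$ of the resulting graph are finite and form the matrix
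\[
R_t=\sum_{m\ge0}(tA)^m=(I-tA)^{-1}.
\]
Let $d_t$ be the corresponding metric \eqref{e_d}. The \emph{walk distances} are the positive multiples of~$d_t$. We use the parameter and the scaling of~\cite{Walk}:
\begin{equation}\label{e_par}
\alpha=(t^{-1}-\rho)^{-1},\qquad
\theta=\ln\bigl(e+\alpha^{2/n}\bigr)\frac{\alpha-1}{\ln\alpha},\qquad
\dW=\theta\,d_t,
\end{equation}
where $\theta$ is extended to $\alpha=1$ by continuity. The parameter $\alpha$ increases from $0$ to $\infty$ together with $t$, and
\begin{equation}\label{e_res}
I-tA=t\,(\alpha^{-1}I+\cL).
\end{equation}
About the positive factor $\theta$ we need only know that $\theta\ln\alpha\to-1$ as $\alpha\to0^+$ and $\theta/\alpha\to2/n$ as $\alpha\to\infty$.

\section{The short walk distance}\label{s_short}

This limit is immediate; for completeness we recall the argument of \cite[Theorem~3]{Walk}.

\begin{thm}\label{t_short}
As $\alpha\to0^+$, $\dW(i,j)$ tends to the number $m$ of edges in a shortest $i\to j$ path.
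\end{thm}

\begin{proof}
The power series $r_{ij}(t)$ begins with a positive multiple of $t^m$, while $r_{ii}(t)$ and $r_{jj}(t)$ tend to~$1$. Since $t/\alpha\to1$, we get $d_t(i,j)=-m\ln\alpha+O(1)$. Multiply by~$\theta$.
\end{proof}

\section{The long walk distance}\label{s_long}

The following theorem contains Theorems~4 and~8 of~\cite{Walk}.

\begin{thm}\label{t_main}
For every graph $G$ and all $i,j\in V$, the limit $\dLW(i,j)=\lim_{\alpha\to\infty}\dW(i,j)$ exists and equals the resistance distance between $i$ and $j$ in~$G'$. If $i\ne j$ and $p$ is any positive multiple of $u$, then
\begin{equation}\label{e_closed}
\dLW(i,j)=\frac1n\Bigl(p_i^{-1}(\cL_\jj)^{-1}_i\,p_\bj+p_j^{-1}(\cL_\ii)^{-1}_j\,p_\bi\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $\alpha\to\infty$. By \eqref{e_res}, $\alpha^{-1}tR_t=(I+\alpha\cL)^{-1}$. This symmetric matrix fixes $u$, and its other eigenvalues tend to $0$, so it tends to the projection $uu^\T/n$. The weights $r^j_{ik}(t)$, $i,k\ne j$, form the matrix $(I-tA_\jj)^{-1}$, and
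$t(I-tA_\jj)^{-1}=(\alpha^{-1}I+\cL_\jj)^{-1}\to(\cL_\jj)^{-1}$. In view of \eqref{e_g}, for all $i,j,k$ we therefore have
\begin{equation}\label{e_two}
\alpha^{-1}t\,r_{ik}(t)\to\frac{u_iu_k}{n},\qquad\quad t\,r^j_{ik}(t)\to u_iu_k\,g^j_{ik}.
\end{equation}
Dividing, we obtain $\alpha\,r^j_{ik}(t)/r_{ik}(t)\to n\,g^j_{ik}$. Since $\theta/\alpha\to2/n$, Lemma~\ref{l_key} gives
\begin{equation}\label{e_lim}
\dW(i,j)+\dW(j,k)-\dW(i,k)\to2g^j_{ik}.
\end{equation}
With $k=i$, this says that $\dW(i,j)\to g^j_{ii}$, which is the first assertion.

Adding \eqref{e_lim} to the same relation with $i$ and $j$ interchanged, we get $\dLW(i,j)=g^j_{ik}+g^i_{jk}$ for every~$k$. Let $x\in\mathbb R^n$ and $i\ne j$. Multiply the last equality by $u_kx_k$, sum over $k$, and use \eqref{e_g}:
\begin{equation}\label{e_avg}
(u^\T x)\,\dLW(i,j)=u_i^{-1}(\cL_\jj)^{-1}_i\,x_\bj+u_j^{-1}(\cL_\ii)^{-1}_j\,x_\bi.
\end{equation}
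Taking $x=u$ proves \eqref{e_closed}, whose right-hand side does not depend on the scaling of~$p$.
\end{proof}

The further properties of $\dLW$ stated in \cite[Corollaries~4 and~10]{Walk} can be read off from the same two limits.

\begin{corol}[of Theorem~\ref{t_main}]
The long walk distance is a graph-geodetic metric and a squared Euclidean distance.
\end{corol}

\begin{proof}
By \eqref{e_lim}, $\dLW(i,j)+\dLW(j,k)-\dLW(i,k)=2g^j_{ik}$. The function $t\,r^j_{ik}(t)$ is nonnegative and nondecreasing. So by \eqref{e_two}, $g^j_{ik}\ge0$, with equality exactly when every $i\to k$ walk visits~$j$. The first claim follows as in Corollary~\ref{c_geo}. For a fixed $j$, the matrix $(g^j_{ik})$ is positive semidefinite, so it is the Gram matrix of some vectors $v_i$. Then
$\dLW(i,k)=g^j_{ii}+g^j_{kk}-2g^j_{ik}=\|v_i-v_k\|^2$.
\end{proof}

\begin{remark}
On a suitable scale, the convergence is monotone. For $i\ne j$, Lemma~\ref{l_key} with $k=i$ gives
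\[
\frac{\alpha}{n}\bigl(1-e^{-2d_t(i,j)}\bigr)
=\frac{\bigl((\alpha^{-1}I+\cL_\jj)^{-1}\bigr)_{ii}}{n\bigl((I+\alpha\cL)^{-1}\bigr)_{ii}}.
\]
By the spectral theorem, the numerator increases and the denominator decreases with~$\alpha$. Hence the left-hand side increases to $\dLW(i,j)$.
\end{remark}

\begin{example}
For the unweighted path $1$--$2$--$3$--$4$, the vector $u$ is proportional to $(1,\phi,\phi,1)^\T$, where $\phi=(1+\sqrt5)/2$. The edge $(i,i+1)$ of $G'$ has resistance $1/(u_iu_{i+1})$. Thus $\dLW(1,2)/\dLW(2,3)=u_3/u_1=\phi$, in agreement with \cite[Example~1]{Walk}.
\end{example}

\section{The $\bm e$-walk distances}\label{s_e}

For $\alpha>0$, replace each edge weight $w$ of $G$ by $\rho^{-1}w\,e^{-1/(\alpha w)}$, and let $A(\alpha)$ be the new weighted adjacency matrix. Entrywise, $A(\alpha)\le cA/\rho$ for some $c=c(\alpha)<1$, so the new walk weights $\tilde r_{ik}(\alpha)$ are finite. The \emph{$e$-walk distance} $\deW$ of~\cite{Walk} is the corresponding metric \eqref{e_d} multiplied by $\theta_\alpha\alpha$. Here $\theta_\alpha>0$ tends to $1$ as $\alpha\to0^+$ and to $\theta_\infty>0$ as $\alpha\to\infty$.

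Let $\ell(\omega)$ be the sum of $1/w$ over the edges traversed by a walk $\omega$, counted with repetitions. The \emph{weighted shortest path distance} $d^{\mathrm{ws}}(i,j)$ is the minimum of $\ell(\omega)$ over the $i\to j$ paths, or equivalently over the $i\to j$ walks. Let $N=(n_{ik})$, where $n_{ik}$ is the number of edges joining $i$ and~$k$.

\begin{thm}\label{t_e}
For all $i,j\in V$,
\[
\lim_{\alpha\to0^+}\deW(i,j)=d^{\mathrm{ws}}(i,j),\qquad
\lim_{\alpha\to\infty}\deW(i,j)=\frac{\theta_\infty}{2}\,(u^\T Nu)\,\dLW(i,j).
\]
\end{thm}

\begin{proof}
The new weight of a walk $\omega$ is $c_\omega e^{-\ell(\omega)/\alpha}$, where $c_\omega>0$ does not depend on~$\alpha$. Put $D=d^{\mathrm{ws}}(i,j)$. The sum
\[
e^{D/\alpha}\,\tilde r_{ij}(\alpha)=\sum_{\omega:\,i\to j}c_\omega\,e^{-(\ell(\omega)-D)/\alpha}
\]
is finite, is nondecreasing in $\alpha$, and has a positive constant term. Hence $\alpha\ln\tilde r_{ij}(\alpha)\to-D$ as $\alpha\to0^+$. This includes the case $i=j$, where $D=0$, so the first limit follows from \eqref{e_d}.

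Now let $\alpha\to\infty$ and $i\ne j$. The walk weights form the matrix $\rho M^{-1}$, where
\[
M=\rho\bigl(I-A(\alpha)\bigr)=\cL+\alpha^{-1}N+O(\alpha^{-2}).
\]
Let $\lambda$ be the least eigenvalue of $M$, and let $v$ be a unit eigenvector for it with $u^\T v\ge0$. Since $M\to\cL$ and $0$ is a simple eigenvalue of $\cL$, we have $v\to u/\sqrt n$, and the other eigenvalues of $M$ stay away from~$0$. The equality $\lambda\,u^\T v=u^\T(M-\cL)v$ shows that $\alpha\lambda\to u^\T Nu/n>0$. Therefore
\[
\alpha^{-1}M^{-1}\to\frac{uu^\T}{u^\T Nu},\qquad\quad (M_\jj)^{-1}\to(\cL_\jj)^{-1}.
\]
These limits replace \eqref{e_two}. They give $\alpha\,\tilde r^j_{ii}(\alpha)/\tilde r_{ii}(\alpha)\to(u^\T Nu)\,g^j_{ii}$, and it remains to apply Lemma~\ref{l_key} with $k=i$.
\end{proof}

Substituting $x=Nu$ in \eqref{e_avg} turns the second limit into the closed formula of \cite[Theorem~5]{Walk}. The limit equals $\dLW$ precisely when $\theta_\infty=2/(u^\T Nu)$, which is \cite[Theorem~6]{Walk}.

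\begin{remark}
These two theorems of~\cite{Walk} are stated with the $0$--$1$ pattern of $A$ in place of~$N$. The two matrices agree when $G$ has no multiple edges; in general, $N$ is required. For instance, if $G$ consists of two vertices joined by two edges of weight $1$, then $\deW(1,2)=\theta_\alpha\to\theta_\infty$, whereas the $0$--$1$ matrix would give $\theta_\infty/2$.
\end{remark}

\section{Logarithmic forest distances as walk distances}\label{s_forest}

The \emph{logarithmic forest distance} of $G$ with parameter $\alpha>0$ is obtained by using the entries of $(I+\alpha L)^{-1}$ as the $r_{ik}$ in \eqref{e_d} and multiplying the result by~$\theta$~\cite{Forest}. A \emph{balance-graph} of $G$ is obtained by adding loops so that all rows of the weighted adjacency matrix have the same sum~$m$. The next statement is \cite[Corollaries~6 and~7]{Walk}; here it is a consequence of Theorem~\ref{t_main} rather than a step in its proof.

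\begin{corol}[of Theorem~\ref{t_main}]\label{c_forest}
For every $\alpha>0$, the logarithmic forest distance of $G$ equals the walk distance $\dW$ of any balance-graph of~$G$. The resistance distance of $G$ equals the long walk distance of that balance-graph.
\end{corol}

\begin{proof}
The balance-graph has weighted adjacency matrix $mI-L$. For this graph, $\rho=m$, $u=\bm1$, and $L'=\cL=L$. By \eqref{e_res}, $R_t=(\alpha/t)(I+\alpha L)^{-1}$, and the scalar factor cancels in \eqref{e_d}. The second claim follows from Theorem~\ref{t_main}, since $L'=L$.
\end{proof}

The general logarithmic forest distances use $(I+L_\alpha)^{-1}$ and an arbitrary positive scaling factor, where $L_\alpha$ is the Laplacian matrix of any reweighting $G_\alpha$ of~$G$. Corollary~\ref{c_forest}, applied to $G_\alpha$ with parameter $1$, shows that these are walk distances of the balance-graphs of~$G_\alpha$. This is \cite[Theorem~7]{Walk}.

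\end{document}
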